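\documentclass[centertags,leqno]{article}

\usepackage{amsmath,amssymb,theorem}

{\theorembodyfont{\slshape}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{cor}[thm]{Corollary}
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{prop}[thm]{Proposition}}
{\theorembodyfont{\rmfamily}
  \newtheorem{defn}[thm]{Definition}
  \newtheorem{rem}[thm]{Remark}}

\newcommand{\proof}{\noindent{\bf Proof:\ }}
\newcommand{\Endproof}{\hspace*{\fill}$\Box$\par\vspace{1ex}}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}%
        {\z@}{-3.25ex plus -1ex minus-.2ex}{-1em}{\bf}}
\makeatother

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
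\newcommand{\PGL}{{\rm PGL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Or}{{\rm O}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Qb}{\bar{\QQ}}
\newcommand{\gen}[1]{\langle#1\rangle}

\title{Quadratic twists and regular realizations of $\PSL_2(p^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof, free of machine computation, that $\PSL_2(p^2)$ is a
  regular Galois group over $\QQ(t)$ whenever one of $2,3,5,7$ is a quadratic
  nonresidue modulo $p$. Dettweiler and Wewers state this conclusion for all
  $p\not\equiv1,4,16\bmod 21$. We show that their construction gives a
  smaller group when $p\equiv5,17,20\bmod 21$. Our proof covers all their
  other primes and seven eighths of these. It does not reach their full
  statement: six residue classes modulo $840$ remain.
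\end{abstract}

\section*{Introduction}

The cohomology of a local system with moving singularities carries an action
of the fundamental group of the parameter space. When that space is a rational
curve over $\QQ$, reduction modulo $p$ produces Galois extensions of $\QQ(t)$.
Dettweiler and Wewers \cite{DW} apply this idea to a Hurwitz curve for the
group $\PSL_2(7)\times\ZZ/3\ZZ$. Their main theorem is the following
statement.
\begin{equation}\tag{$*$}
  \begin{array}{c}
  \text{$\PSL_2(p^2)$ is a regular Galois group over $\QQ(t)$}\\
  \text{for every prime $p\not\equiv1,4,16\bmod 21$.}
  \end{array}
\end{equation}
Their argument involves a braid orbit of length $90$, the vanishing of an
obstruction class in $H^2$, and $17$ monodromy matrices found by computer.

\vspace{2ex}
We work instead with the four-dimensional orthogonal representation of
$\PSL_2(p^2)$. The parameter space is then the affine line minus three points,
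and the three monodromy operators are given by a single formula. The field
$\FF_{p^2}$ enters through one $4\times4$ determinant. Let $\OO$ denote the
ring of integers of the unramified quadratic extension of $\QQ_p$.

\vspace{2ex}
\noindent{\bf Theorem:} {\sl Let $p\geq5$ be a prime modulo which one of
$2,3,5,7$ is a quadratic nonresidue. Then $\PSL_2(\OO)$, and hence its quotient
$\PSL_2(p^2)$, is the Galois group of a regular extension of $\QQ(t)$.}

\vspace{2ex}
For $p=2,3$ the group $\PSL_2(p^2)$ is $A_5$ or $A_6$, and regular
realizations go back to Hilbert \cite[\S4.5]{SerreTopics}. The theorem includes
$p=5,7$. The primes $p>7$ in $(*)$ are of two kinds.
\begin{itemize}
\item[(a)] $21$ is a nonresidue modulo $p$. Then so is $3$ or $7$, and the
  theorem applies.
\item[(b)] $p\equiv5,17,20\bmod 21$. Here the theorem applies unless
  \begin{equation}\label{missing}
     p\;\equiv\;311,\;479,\;551,\;671,\;719,\;839 \mod 840.
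  \end{equation}
\end{itemize}
{\sl We do not prove $(*)$ for the primes \eqref{missing}.} The argument of
\cite{DW} does not prove it for them either: in \S\ref{gap} we show that
\cite[Theorem 5.3]{DW}, from which $(*)$ is deduced, is false for every prime
of kind (b). So our theorem contains every realization of $\PSL_2(p^2)$ or
$\PSL_2(\OO)$ that the construction of \cite{DW} can give.

\vspace{2ex}
For the finite groups, the case where $5$ is a nonresidue is due to Feit
\cite{Feit} and Mestre \cite{Mestre}, and the cases of $2$ and $3$ to Shiina
\cite{Shiina1}, \cite{Shiina2}. The case of $7$ follows from Shiina's work
together with case (a) of \cite{DW}. Demeio and Gvirtz-Chen \cite{DGC} allow
any prime nonresidue $\ell\leq41$ other than $31$. They use canonical models of
Hilbert modular surfaces, combined either with the equations of Elkies and
Kumar \cite{EK} or, as for $\ell=7$, with a Hilbert irreducibility theorem for
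K3 surfaces. We use none of these results. Our contribution is a single short
proof for $\ell=2,3,5,7$. Its inputs are basic facts on fundamental groups and
orthogonal groups, Kodaira's local monodromy matrices, and Dickson's list of
subgroups of $\PSL_2$.

The ingredients have a history. The representation of \S\ref{twists} is a
middle convolution in the sense of Katz \cite{Katz}. Lemma \ref{monodromy} is
an instance of formulas of Dettweiler--Reiter \cite{DR}, V\"olklein
\cite{Voelklein} and \cite{DW}, and invariant forms on such modules appear in
\cite{DR} and \cite{DW2}. We prove the case we need directly. Our two elliptic
surfaces belong to Herfurtner's list \cite{Herfurtner}. Families of twists of
surfaces in that list were studied over $\CC$ by Besser and Livn\'e \cite{BL}
and by Doran and Kostiuk \cite{DK}. Closest to our argument is the work of
Zywina \cite{Zywina}, who realizes orthogonal groups in dimension at least five
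by families of quadratic twists. He relies on Hall's monodromy theorem
\cite{Hall}, and controls spinor norms by known cases of the conjecture of
Birch and Swinnerton-Dyer. In dimension four, with nonsquare discriminant,
neither tool is needed.

%------------------------------------------------------------------

\section{A family of quadratic twists}\label{twists}

We attach a representation of rank four to an elliptic curve over $\QQ(x)$ with
four bad fibres, and write down its monodromy. Throughout, $p\geq5$ is a prime
and groups act from the left.

\subsection{}

Let $x_1,x_2,x_3\in\QQ$ be distinct, and put
$S:=\mathbb{A}^1_\QQ-\{x_1,x_2,x_3\}$.

\begin{defn}
  An elliptic curve $E$ over $\QQ(x)$ has {\sl type $(n_1,n_2,n_3)$} if it has
  good reduction on $S$, multiplicative reduction of Kodaira type
  ${\rm I}_{n_i}$ at $x_i$, and reduction of type ${\rm II}$ at $\infty$.
\end{defn}

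Fix such a curve, with $p\nmid n_1n_2$. Examples are given in
\S\ref{examples}. The Tate module $V\cong\ZZ_p^2$ of $E$ is a representation of
the \'etale fundamental group $\pi_1(S)$.

Choose a disc $\DD\subset\CC$ containing the $x_i$ and a further point $t_0$,
and a base point $x_0$ outside $\DD$. Let $\tau,\alpha_1,\alpha_2,\alpha_3$ be
a standard system of loops around $t_0,x_1,x_2,x_3$, so that their product
encircles $\DD$. By Kodaira \cite{Kodaira}, the local monodromy at a fibre of
type ${\rm I}_n$ is conjugate in $\SL_2(\ZZ)$ to
$\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)$, and at a fibre of
type ${\rm II}$ it has trace $1$. Hence there are a unimodular alternating form
$\gen{\,,}$ on $V$ and primitive vectors $u_i\in V$ such that $\alpha_i$ acts
by
\begin{equation}\label{kodaira}
   T_i\,v\;=\;v+n_i\gen{u_i,v}\,u_i,
   \qquad\text{and}\qquad \tr(T_1T_2T_3)\;=\;1.
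\end{equation}
This is all we shall use about $E$.

\subsection{}

Let $U:=\{(x,t)\in S\times S\mid x\neq t\}$. Projection to $t$ gives an exact
sequence
\[
    1\;\to\;N\;\to\;\pi_1(U)\;\to\;\pi_1(S)\;\to\;1,
\]
in which $N$, the geometric fundamental group of the fibre over $t_0$, is free
profinite on $\tau,\alpha_1,\alpha_2,\alpha_3$. (Over $\CC$ this is the
completed homotopy sequence of a fibration. It stays exact on the left because
the kernel of $N\to\pi_1(U)$ acts trivially on $N$ by conjugation, and $N$ has
trivial centre.)

Let $\rho:\pi_1(U)\to\GL(V)$ be the Tate module of the quadratic twist of $E$
by $(x-t)(x-x_3)$. Writing $g_i:=\rho(\alpha_i)$, we have
\[
    \rho(\tau)=-1,\qquad g_1=T_1,\qquad g_2=T_2,\qquad g_3=-T_3 .
\]
The group $\pi_1(U)$ acts on continuous cocycles $\delta:N\to V$ by
$(\gamma\delta)(\alpha)=\rho(\gamma)\,\delta(\gamma^{-1}\alpha\gamma)$. Since
$N$ acts trivially on cohomology, this induces a continuous action of
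$\pi_1(S)$ on $H^1(N,V)$.

Call $\delta$ {\sl normalized} if $\delta(\tau)=0$. As $\rho(\tau)-1=-2$ is
invertible, each class contains exactly one normalized cocycle. Its values
$v_i:=\delta(\alpha_i)$ identify $H^1(N,V)$ with $V^3$. Conjugation by
$\pi_1(U)$ permutes the inertia subgroups of $N$ at each rational point $x_i$.
So the classes that vanish on these subgroups form a $\pi_1(S)$-submodule,
namely
\[
    W\;=\;W_1\oplus W_2\oplus W_3,\qquad W_i:=(g_i-1)V.
\]
Here $W_1=\ZZ_pu_1$, $W_2=\ZZ_pu_2$ and $W_3=V$. We have obtained a
representation of rank four,
\[
    \eta:\pi_1(S)\;\longrightarrow\;\GL(W).
\]

\subsection{}

Let $P_k:W\to W$ be the projection onto $W_k$, and define $C:W\to W$ by
\[
   (Cv)_j\;:=\;(g_j+1)v_j+(g_j-1)\Big(\sum_{k<j}v_k-\sum_{k>j}v_k\Big).
\]

\begin{lem}\label{monodromy}
  The topological fundamental group of $S(\CC)$ is generated by simple loops
  $\beta_k$ around $x_k$, for $k=1,2,3$, such that
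  \[
       \eta(\beta_k)\;=\;B_k\;:=\;1-CP_k .
  \]
\end{lem}

\proof
Take for $\beta_k$ the standard pure braid in which $t$ travels around $x_k$
inside $\DD$, and lift it to $U$ by keeping $x=x_0$. Then $\rho$ is trivial on
the lift. By Artin's formulas for the braid action, $\beta_k$ (suitably
oriented) acts by $\delta\mapsto\delta\circ\varphi$, where the automorphism
$\varphi$ of $N$ sends $\tau,\alpha_k$ to $w\tau w^{-1},w\alpha_kw^{-1}$ with
$w:=\tau\alpha_k$, fixes $\tau\alpha_j\tau^{-1}$ for $j<k$, and fixes
$\alpha_j$ for $j>k$.

A normalized cocycle takes opposite values at $\alpha$ and
$\tau\alpha\tau^{-1}$, for every $\alpha\in N$. If $\delta$ is normalized, with
values $v_i$, then also $\delta(w\tau w^{-1})=2\delta(w)=-2v_k$. This gives the
first row of the table below. For the second row we subtract the coboundary
$\alpha\mapsto(\rho(\alpha)-1)v_k$.
\[
\begin{array}{c|cccc}
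   & \tau & \alpha_k & \tau\alpha_j\tau^{-1}\ (j<k) & \alpha_j\ (j>k)\\ \hline
   \delta\circ\varphi & -2v_k & -v_k & -v_j & v_j\\
   \text{normalized} & 0 & -g_kv_k & -v_j-(g_j-1)v_k & v_j-(g_j-1)v_k
\end{array}
\]
For $j<k$ the new value at $\alpha_j$ is therefore $v_j+(g_j-1)v_k$. The values
at $\alpha_1,\alpha_2,\alpha_3$ are thus the components of $v-CP_kv$.
\Endproof

The operator $B_k$ is the identity on $\ker P_k$ and induces $-g_k$ on
$W/\ker P_k=W_k$. Hence
\begin{equation}\label{dets}
    \det B_1=\det B_2=-1,\qquad\text{and $B_3$ is unipotent.}
\end{equation}

%------------------------------------------------------------------

\section{The geometric monodromy group}\label{group}

Let $\Gamma:=\eta(\pi_1(S_{\Qb}))$, the closed group generated by
$B_1,B_2,B_3$. We show that $\Gamma$ preserves a symmetric form, and that it
contains $\PSL_2(\OO)$ if $n_1n_2$ is a nonresidue modulo $p$.

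\subsection{}

We begin with the form.

\begin{prop}\label{form}
  The map $C$ is invertible, and $\Gamma$ preserves a symmetric bilinear form
  $(\,,)$ on $W$ whose determinant is $n_1n_2$, up to squares of units.
  Moreover, $B_1$ is the reflection in a vector $r$ with
  $(r,r)\in\ZZ_p^\times$.
\end{prop}

\proof
For $v,w\in W$ write $v_j=(g_j-1)y_j$ and put
$\omega(v,w):=\sum_j\gen{y_j,w_j}$. Because $g_j$ preserves $\gen{\,,}$, this
does not depend on the choice of the $y_j$, and
$\omega(g_jv,w)=\omega(w,v)$ for $v,w\in W_j$. It follows that
\[
   q(v,w)\;:=\;\omega(Cv,w)\;=\;\omega(v,w)+\omega(w,v)
       +\sum_{k<j}\big(\gen{v_k,w_j}+\gen{w_k,v_j}\big)
\]
is symmetric. On $W_3$ we have $(g_3-1)^{-1}(g_3+1)=\frac12(T_3-1)$, so there
$q(v,w)=\frac{n_3}{2}\gen{u_3,v}\gen{u_3,w}$.

Choose $u_4\in V$ with $\gen{u_3,u_4}=1$ and put $a_{ij}:=\gen{u_i,u_j}$. In
the basis $u_1\in W_1$, $u_2\in W_2$, $u_3,u_4\in W_3$, the matrix of $q$ is
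\[
   \begin{pmatrix}
      -2/n_1 & a_{12} & a_{13} & a_{14}\\
      a_{12} & -2/n_2 & a_{23} & a_{24}\\
      a_{13} & a_{23} & 0 & 0\\
      a_{14} & a_{24} & 0 & n_3/2
   \end{pmatrix}.
\]
Using $a_{13}a_{24}-a_{14}a_{23}=a_{12}a_{34}=a_{12}$ and then
\eqref{kodaira}, we find
\begin{align*}
   n_1n_2\det q
   &\;=\;n_1n_2a_{12}^2+n_1n_3a_{13}^2+n_2n_3a_{23}^2
           +n_1n_2n_3\,a_{12}a_{13}a_{23}\\
   &\;=\;2-\tr(T_1T_2T_3)\;=\;1 .
\end{align*}
So $q$ is unimodular. As $\omega$ takes values in $\ZZ_p$, the map $C$ is
invertible.

Define $(Cv,Cw):=q(v,w)$. Given $v$, put $w:=P_kCv\in W_k$, so that
$B_kCv=C(v-w)$. We have $q(v,w)=\omega(w,w)$ and $q(w,w)=2\omega(w,w)$, whence
$q(v-w,v-w)=q(v,v)$. Thus $B_k$ is an isometry. Finally, the image of $B_1-1$
is spanned by $r:=C(u_1,0,0)$, and $(r,r)=-2/n_1$. So $B_1$ is the reflection
in $r$.
\Endproof

\subsection{}\label{orth}

From now on, assume that $n_1n_2$ is a nonresidue modulo $p$. We recall the
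structure of $\SO(W)$; see \cite[Chapters IV and V]{Knus}. Write
$\OO=\ZZ_p[\theta]$ with $\theta^2=n_1n_2$. Unimodular forms over $\ZZ_p$ are
classified by rank and determinant. We may therefore identify $W$ with the
module of Hermitian $2\times2$ matrices $h$ over $\OO$, equipped with the
quadratic form $\det h$.

The action $h\mapsto gh\bar g^{\,t}$ makes $\SL_2(\OO)$ the spin group of $W$.
This representation is absolutely irreducible, being the tensor product of the
standard one with its conjugate. Its image $\Omega\cong\PSL_2(\OO)$ is the
kernel of the spinor norm $\SO(W)\to\FF_p^\times/\FF_p^{\times2}$, which
factors through reduction modulo $p$. So $\Omega$ is the full inverse image of
its reduction $\bar\Omega\cong\PSL_2(p^2)$. The spinor norm of $-1$ is the
determinant of the form, which is a nonsquare. Hence
\begin{equation}\label{SO}
    \SO(W)\;=\;\{\pm1\}\times\Omega .
\end{equation}

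\begin{prop}\label{big}
  The group $\Gamma$ contains $\Omega$.
\end{prop}

\proof
We first work modulo $p$. Let $H$ be the subgroup generated by the elements of
order $p$ in the reduction of $\Gamma$. It lies in $\bar\Omega$, since
$\Omega$ has index $4$ in $\Or(W)$. Its space of fixed vectors
$F\subset W/pW$ is stable under $\Gamma$. The unipotent element $B_3=1-CP_3$
has order $p$ modulo $p$, and $C$ is invertible, so $v_3=0$ for all $v\in F$.
Applying this to $B_kv$ for $k=1,2$ gives $(g_3-1)v_k=0$, hence $v_k=0$.
Therefore $F=0$.

By Dickson's theorem \cite[Chapter XII]{Dickson}, a proper subgroup of
$\PSL_2(p^2)$ of order divisible by $p\geq5$ either lies in a Borel subgroup or
is conjugate under $\PGL_2(p^2)$ to $\PSL_2(p)$ or $\PGL_2(p)$. If
$H\neq\bar\Omega$, then $H$ is thus a $p$-group or a conjugate
$m\,\PSL_2(p)\,m^{-1}$. A $p$-group fixes a nonzero vector, and the second
group fixes the Hermitian matrix
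$m\left(\begin{smallmatrix}0&\theta\\-\theta&0\end{smallmatrix}\right)\bar m^t$.
Both contradict $F=0$. So $H=\bar\Omega$.

The inverse image $\Gamma'$ of $\Gamma\cap\Omega$ in $\SL_2(\OO)$ is therefore
a closed subgroup that maps onto $\SL_2(\FF_{p^2})$. We finish with Serre's
lifting argument \cite[IV.3.4]{SerreAbelian}. If $X\in{\rm M}_2(\OO)$ has
square zero and $g\in\Gamma'$ is congruent to $1+X$ modulo $p$, then
$g^{p^n}\equiv1+p^nX\bmod p^{n+1}$ for all $n\geq1$, because $p\geq5$. Such
matrices $X$ additively generate the matrices of trace zero. By induction,
$\Gamma'$ maps onto $\SL_2(\OO/p^n)$ for every $n$, and so
$\Gamma'=\SL_2(\OO)$.
\Endproof

%------------------------------------------------------------------

\section{Regular realizations}

We pass from the geometric to the arithmetic fundamental group, and then apply
the result to two explicit curves.

\subsection{}

The passage requires only a quadratic extension of the base.

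\begin{thm}\label{criterion}
  Suppose that there is an elliptic curve over $\QQ(x)$ of type
  $(n_1,n_2,n_3)$, and that $n_1n_2$ is a quadratic nonresidue modulo
  $p\geq5$. Then $\PSL_2(\OO)$ is the Galois group of a regular extension of a
  rational function field $\QQ(s)$.
\end{thm}

\proof
Let $D\subset\pi_1(S)$ be a decomposition group at $x_1$ whose inertia subgroup
is generated by $\beta_1$. As $x_1$ is rational, $D$ maps onto
$\Gal(\Qb/\QQ)$, so $\eta(\pi_1(S))=\Gamma\cdot\eta(D)$.

Let $A\in\eta(D)$. It normalizes $\Gamma$, which is absolutely irreducible by
Proposition \ref{big}. Hence $A$ multiplies the form $(\,,)$ by a scalar $\mu$.
It also normalizes the image $\{1,B_1\}$ of the inertia subgroup, so $Ar=cr$
for some $c\in\ZZ_p^\times$. Since $(r,r)\neq0$, we get $\mu=c^2$, that is,
$c^{-1}A\in\Or(W)$. Dividing by scalars, we obtain from $\eta$ a homomorphism
\[
    \lambda:\pi_1(S)\;\longrightarrow\;\Or(W)/\{\pm1\}.
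\]

The character $\det\lambda$ is well defined because $W$ has even rank. By
\eqref{dets} it is ramified at $x_1$ and $x_2$, and at no other finite point.
It therefore cuts out the field $\QQ(t,s)$, where
\[
     s^2\;=\;d\cdot\frac{t-x_1}{t-x_2}
\]
for some $d\in\QQ^\times$. This field is $\QQ(s)$. By \eqref{SO}, $\lambda$
maps its absolute Galois group into $\SO(W)/\{\pm1\}\cong\PSL_2(\OO)$. By
Proposition \ref{big}, the absolute Galois group of $\Qb(s)$ already maps onto
this group. The fixed field of the kernel is the required extension.
\Endproof

\subsection{}\label{examples}

Consider the elliptic curves $y^2=f_i(z)$ over $\QQ(x)$, where
\begin{align*}
   f_1&\;=\;(z+1)^3+2x(3z^2-z)+x^2z^2,\\
   f_2&\;=\;(z+5)^3+2x(5z^2+5z+8)+x^2z^2 .
\end{align*}
The discriminants of these cubics in $z$ are
\[
   \Delta_1=-x^2(4x+27)(3x+8)^2,\qquad \Delta_2=-x^2(x+8)^2(4x+27)^3 .
\]
At $x=0$ each cubic is a cube and $\Delta_i$ vanishes to order $2$, so the
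fibre has type ${\rm II}$. At the other zeros of $\Delta_i$ the reduction is
multiplicative, since the cubics become
\begin{align*}
  f_1:\quad &(z+4)^2(z+\tfrac1{16})\ \text{ at } x=-\tfrac{27}4, &
            &(z-3)^2(z+\tfrac19)\ \text{ at } x=-\tfrac83,\\
  f_2:\quad &(z+1)^2(z-3)\ \text{ at } x=-8, &
            &(z-4)^2(z+\tfrac{17}{16})\ \text{ at } x=-\tfrac{27}4 .
\end{align*}
At $x=\infty$, the substitution $z=x^2Z$, $y=x^3Y$ gives an integral equation
with nodal reduction $Y^2=Z^3+Z^2$. Its discriminant vanishes to order
$12-\deg\Delta_i$, which is $7$ for $i=1$ and $5$ for $i=2$. After replacing
$x$ by $1/x$, we thus have curves of types
\[
      (1,2,7)\qquad\text{and}\qquad(2,3,5).
\]

\vspace{1ex}
\noindent{\bf Proof of the theorem in the introduction:}
The points $x_1,x_2,x_3$ may be numbered in any order. So Theorem
\ref{criterion} is available with $n_1n_2=2$, $7$, $6$ and $10$. If one of
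$2,3,5,7$ is a nonresidue modulo $p$, then so is one of these four numbers.
\Endproof

%------------------------------------------------------------------

\section{The primes $p\equiv5,17,20\bmod 21$}\label{gap}

This section is independent of the preceding ones. It explains why \cite{DW}
does not settle the primes \eqref{missing}.

\subsection{}

Let $K:=\QQ(\sqrt{-3},\sqrt{-7})\subset\CC$. The construction of
\cite[\S5]{DW} starts from a local system $\V$ of $\OO_K[1/7!]$-modules, with
finite monodromy, on a family of punctured spheres over a Hurwitz curve. The
first parabolic cohomology of the fibres is a representation of rank two of the
fundamental group of this curve. For a prime $\p$ of $K$ above $p>7$, let
$G_\p\subset\PGL_2(\OO_K/\p)$ be the projective image modulo $\p$ of the
geometric fundamental group. Theorem 5.3 of \cite{DW} implies that
$G_\p=\PSL_2(p^2)$ whenever $p$ does not split completely in $K$.

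\begin{prop}\label{obstruction}
  Let $p>7$ and $p\equiv5,17,20\bmod 21$. Then $\OO_K/\p=\FF_{p^2}$, but $G_\p$
  does not contain $\PSL_2(p^2)$.
\end{prop}

\proof
Both $-3$ and $-7$ are nonresidues modulo $p$. So $p$ splits in
$K\cap\RR=\QQ(\sqrt{21})$, and $\OO_K/\p=\FF_{p^2}$.

Since $\V$ has finite monodromy, the complex conjugate of $\V\otimes\CC$ is
isomorphic to its dual. Poincar\'e duality identifies the parabolic cohomology
of the dual with the dual of the parabolic cohomology, compatibly with
monodromy (see \cite[\S2]{DW2}). Hence every matrix $b$ in the topological
monodromy group satisfies $\overline{\tr b}=\tr(b^{-1})=\tr b/\det b$. Thus
\[
     \frac{(\tr b)^2}{\det b}\;=\;|\tr b|^2\;\in\;\QQ(\sqrt{21}),
\]
and the reduction of this number modulo $\p$ lies in $\FF_p$. The topological
fundamental group is dense in the geometric one, so the function $\tr^2/\det$
takes only values in $\FF_p$ on $G_\p$. On $\PSL_2(p^2)$ it takes as values all
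squares in $\FF_{p^2}$, and there are $(p^2+1)/2>p$ of these.
\Endproof

\begin{rem}
\begin{enumerate}
\item
  The step that fails in \cite[\S5.3]{DW} is the determination of $G_\p$ from
  the fact that a certain trace generates $K$. The trace changes when a matrix
  is rescaled, and the projective invariant $\tr^2/\det$ lies in the real
  subfield of $K$. This objection does not affect the primes that are inert in
  $\QQ(\sqrt{21})$.
\item
  Finitely many further examples of the same kind cannot close the gap. Their
  traces would lie in one field $\QQ(\zeta_m)$, and the proof above excludes
  all primes $p\equiv-1\bmod 21m$.
\item
  Proposition \ref{obstruction} does not show that $(*)$ is false. By
  \cite[Theorem 1]{DGC}, $(*)$ holds for those primes \eqref{missing} modulo
  which one of $11$, $13$, $17$, $19$, $23$, $29$, $37$, $41$ is a nonresidue.
  For the infinitely many others we know of no proof.
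\end{enumerate}
\end{rem}

%------------------------------------------------------------------

\end{document}
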